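\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sph}{{\mathbb S}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Regulous images are regular images]{Regulous images of Euclidean spaces are regular images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
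We prove that for each regulous map $f:\R^n\to\R^m$ there is a surjective polynomial map $\phi:\R^n\to\R^n$ such that $f\circ\phi$ is regular. Thus the regulous and the regular images of $\R^n$ coincide for every $n$, which answers a question of Fernando, Fichou, Quarez and Ueno. The key result is that a semialgebraic set containing a dense regular (resp.\ polynomial) image of $\R^n$ is itself such an image. We also determine the rational maps that become regular after composition with a surjective regular map. Finally, we show that each regulous map on $\R^n$ becomes regular after composition with a regular homeomorphism if $n\leq2$, whereas for each $n\geq3$ there is a regulous map that no homeomorphism of $\R^n$ makes regular.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $f:=(P_1/Q_1,\ldots,P_m/Q_m):\R^n\dashrightarrow\R^m$ be a rational map, with each fraction in lowest terms. Its \emph{poles} are the real zeros of $Q_1\cdots Q_m$. The map is \emph{regular} if it has no poles, and \emph{regulous} if it extends continuously to $\R^n$, see \cite{fhmm}. A set is a \emph{polynomial}, \emph{regular} or \emph{regulous image of $\R^n$} if it equals $f(\R^n)$ for a map $f$ of the corresponding type. All these sets are semialgebraic. Closures and density refer to the Euclidean topology unless we say otherwise.

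The problem of describing the polynomial and regular images of Euclidean spaces goes back to Gamboa, see \cite{fg}. Fernando solved it for sets of dimension one \cite{fe1}, and he solved its analogue for Nash maps in all dimensions \cite{fe2}. Regulous images were first studied by Fernando, Fichou, Quarez and Ueno. Their main result \cite[Thm.1.4]{ffqu} says that a regulous image $\Ss$ of $\R^n$ contains a dense regular image $\Tt$ of $\R^n$, and that one can achieve $\dim(\Ss\setminus\Tt)\leq n-2$ when $\dim(\Ss)=n$. They asked whether the difference can be removed altogether.

\begin{quest}[{\cite[Quest.1.6]{ffqu}}]\label{q}
Is each regulous image of $\R^n$ a regular image of $\R^n$?
\end{quest}

The answer is known to be positive if $n\leq2$ \cite[Thm.1.7]{ffqu} or if the image has dimension one \cite[Rem.1.3(ii)]{fe3}. Our main result settles the general case, by means of a polynomial change of parameters.

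\begin{thm}\label{main}
Let $f:\R^n\to\R^m$ be a regulous map and let $\Ss:=f(\R^n)$. There exists a surjective polynomial map $\phi:\R^n\to\R^n$ such that $f\circ\phi$ is regular. In particular, $\Ss$ is a regular image of $\R^n$. It is also a regular image of $\R^{\dim(\Ss)+1}$.
\end{thm}

We deduce this from a general principle: any semialgebraic set of limit points can be added to a regular or polynomial image without increasing the dimension of the source.

\begin{thm}\label{dense}
Let $F:\R^n\to\R^m$ be a regular map and let $\Ss$ be a semialgebraic set such that $F(\R^n)\subset\Ss\subset\ol{F(\R^n)}$. Then $\Ss=G(\R^n)$ for a regular map $G:\R^n\to\R^m$ whose component $G_i$ is a polynomial whenever $F_i$ is a polynomial.
\end{thm}

For instance, the closure of a polynomial image of $\R^n$ is a polynomial image of $\R^n$. We need two further consequences. The first one answers \cite[Quest.3.3]{ffqu}, which was posed for functions on the plane. In its statement $f\circ\phi$ is the composition of rational maps.

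\begin{cor}\label{soften}
Let $f:\R^n\dashrightarrow\R^m$ be a rational map with set of poles $X$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $f\circ\phi$ is regular for some surjective polynomial map $\phi:\R^n\to\R^n$.
\item[(ii)] $f\circ\phi$ is regular for some surjective regular map $\phi:\R^n\to\R^n$.
\item[(iii)] Each point of $\R^n$ is the limit of a sequence in $\R^n\setminus X$ on which $f$ is bounded.
\end{itemize}
\end{cor}

\begin{cor}\label{dim}
A $d$-dimensional polynomial (resp.\ regular) image of some Euclidean space is a polynomial (resp.\ regular) image of $\R^{d+1}$.
\end{cor}

The case $d=1$ of Corollary \ref{dim} is in \cite{fe1}, and Kusakabe \cite{k} obtained the analogous bound for smooth subelliptic varieties over an algebraically closed field. The half-line $(0,+\infty)$ shows that $d+1$ cannot be replaced by $d$ in general. We prove Theorem \ref{dense} and Corollary \ref{dim} in Section \ref{s2}, and we derive the other two statements from them now. The map $\pi$ below is a standard way of avoiding a set of codimension two, compare \cite{w}.

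\begin{proof}[Proof of Corollary \ref{soften}]
Let $\Gamma\subset\R^n\times\R^m$ be the closure of the graph of $f|_{\R^n\setminus X}$. Condition (iii) means that $\Gamma$ projects onto $\R^n$. Clearly (i) implies (ii). If (ii) holds, the non-empty Zariski open set $\phi^{-1}(\R^n\setminus X)$ is dense. Thus $(\phi,f\circ\phi)$ takes values in $\Gamma$ and (iii) follows.

Assume (iii). Then $\{Q_i=0\}\subset\{P_i=0\}$ for each $i$, so $\dim(X)\leq n-2$ unless $X$ is empty, in which case there is nothing to prove. Write $x=(x',x_n)$. After a linear change of coordinates, some polynomial $x_n^k+\sum_{j<k}p_j(x')x_n^j$ vanishes on $X$. Hence $X$ does not meet the graph of $a:=2+\sum_jp_j^2$. Let $b\in\R[x']\setminus\{0\}$ vanish on the projection of $X$ to $\R^{n-1}$. The image of
$$
\pi:\R^n\to\R^n,\ (x',x_n)\mapsto(x',a(x')+b(x')x_n)
$$
avoids $X$ and contains $\{b\neq0\}$. Therefore $F:=(\pi,f\circ\pi)$ is a regular map whose image is dense in $\Gamma$. By Theorem \ref{dense} there is a regular map $(\phi,g)$ with image $\Gamma$ such that $\phi$ is polynomial. Then $\phi$ is surjective and $f\circ\phi=g$, as required.
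\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A regulous map satisfies condition (iii) of Corollary \ref{soften}, and this provides $\phi$. The last assertion follows from Corollary \ref{dim}.
\end{proof}

Theorem \ref{main} does not describe regulous images geometrically. It shows that this problem \cite[Prob.1.3]{ffqu} is the same as Gamboa's problem for regular images.

The strongest comparison one could hope for is that a \emph{homeomorphism} $\phi$ makes $f\circ\phi$ regular, because then the fibers of $f$ would keep their topological type too. We determine the dimensions in which this holds.

\begin{thm}\label{homeo}
\emph{(i)} If $n\leq2$ and $f:\R^n\to\R^m$ is regulous, there is a regular map $\phi:\R^n\to\R^n$ that is a homeomorphism and such that $f\circ\phi$ is regular.

\emph{(ii)} If $n\geq3$, there is a regulous map $f:\R^n\to\R^4$ such that $f\circ\phi$ is not regular for any homeomorphism $\phi$ of $\R^n$.
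\end{thm}

Part (i) strengthens \cite[Thm.1.7]{ffqu}, whose proof composes $f$ with maps that contract lines and are generically two-to-one. By part (ii), for $n\geq3$ the map $\phi$ of Theorem \ref{main} cannot in general be injective.

\subsection*{Structure of the article}
Section \ref{s2} contains the proofs of Theorem \ref{dense} and Corollary \ref{dim}. Section \ref{s3}, which is independent of it, is devoted to Theorem \ref{homeo}(i). The example for Theorem \ref{homeo}(ii) is presented in Appendix \ref{s4}.

\section{Adding limit points to a regular image}\label{s2}

To prove Theorem \ref{dense} we compose $F$ with a rational map $\theta$ whose poles lie on a hypersurface $H$. The Laurent expansion of $\theta$ along $H$ is chosen so that $F\circ\theta$ is regular there and takes the missing values. The terms of high order are chosen so that $\theta(\R^n\setminus H)=\R^n$, and then no value of $F$ is lost. We write $\R[x]:=\R[x_1,\ldots,x_n]$.

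\subsection{Closed hypersurfaces as birational models}
We begin with a form of the primitive element theorem.

\begin{lem}\label{hyp}
Let $W_1,\ldots,W_r$ be irreducible real algebraic sets of dimension $n-1$ and let $\Sigma$ be a finite subset of $K:=\prod_j\R(W_j)$. There exist a smooth $\R$-subalgebra $B\subset K$ containing $\Sigma$ and $\prod_j\R[W_j]$, and a non-constant $h\in\R[x]$, such that $B\cong\R[x]/(h)$. The image of the induced map
$$
\rho:H:=\{h=0\}\subset\R^n\longrightarrow W_1\sqcup\cdots\sqcup W_r
$$
contains a non-empty Zariski open subset of each $W_j$.
\end{lem}
\begin{proof}
We may assume that $\Sigma$ contains generators of $\prod_j\R[W_j]$. Choosing a transcendence basis of each factor makes $K$ a finite \'etale algebra over $\R(s)$, where $s:=(s_1,\ldots,s_{n-1})$. As this field is infinite, $K=\R(s)[y]$ for some $y$. After rescaling $y$, its monic minimal polynomial $g$ has coefficients in $\R[s]$. Let $k$ be its degree. Pick a non-zero multiple $\delta\in\R[s]$ of the discriminant of $g$ such that $\Sigma\subset B:=\R[s,1/\delta,y]$. The algebra $B$ is \'etale over $\R[s,1/\delta]$, hence smooth. The polynomial
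$$
h(s,w):=\delta^kg(s,w-1/\delta)\in\R[s,w]
$$
is congruent to $(-1)^k$ modulo $\delta$. Thus $\delta$ is invertible modulo $h$, and $w\mapsto y+1/\delta$ defines an isomorphism $\R[s,w]/(h)\to B$.

As $B$ is finitely generated, $B\subset\prod_j\R[W_j][1/d_j]$ for some non-zero $d_j\in\R[W_j]$. Evaluation at a point of $W_j\setminus\{d_j=0\}$ is therefore defined on $B$, so that point belongs to $\rho(H)$.
\end{proof}

\subsection{Surjective maps with a prescribed expansion}

\begin{lem}\label{surj}
Let $n\geq2$, let $h\in\R[x]$ be non-constant, let $\theta_0\in\R[x,1/h]^n$ and let $N\geq2$ be even. There exists $u\in\R[x]^n$ such that $\theta:=\theta_0+h^Nu$ maps $\{h\neq0\}$ onto $\R^n$.
\end{lem}
\begin{proof}
After a linear change in the source, the leading coefficient of $h$ with respect to $x_n$ is constant. Define
$$
\xi:=(x_1^2-3,x_2,\ldots,x_{n-1}),\qquad D_\pm:=\{\|\xi\|\leq2,\ \pm x_1>0\}\subset\R^{n-1}.
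$$
On $D_\pm$ we have $|x_1|\geq1$, and $\xi$ maps $D_\pm$ homeomorphically onto the closed ball $D$ of radius $2$. Choose $T,C\geq1$ and an integer $k\geq1$ such that $|h|\geq1$ and $\|\theta_0\|\leq Cx_n^{k-1}$ on both sets $D_\pm\times[T,+\infty)$. Put
$$
\tau:=T/x_n,\qquad v:=(\xi,1-\|\xi\|^2-2\tau),\qquad u:=2Cx_1x_n^kv\in\R[x]^n.
$$
On $D_\pm\times[T,+\infty)$ we have $\theta=\theta_0\pm\mu v$, where $\mu:=2Ch^N|x_1|x_n^k\geq2Cx_n^k$. In particular, $\|\theta_0\|/\mu\leq1/(2x_n)$.

Let $y\in\R^n$ and fix the sign so that $\pm y_n\geq0$. The coordinates $(\xi,\tau)$ identify $D_\pm\times[T,+\infty)$ with $D\times(0,1]$. The homotopy
$$
v_s:=v\pm s(\theta_0-y)/\mu,\qquad 0\leq s\leq1,
$$
extends continuously to $D\times[0,1]$, with $v_s=(\xi,1-\|\xi\|^2)\neq0$ for $\tau=0$. If $\tau=1$ or $\|\xi\|=2$, the last coordinate of $v_s$ is at most $-1+\frac12$. Thus $v_s$ never vanishes on the boundary of $D\times[0,1]$. The only zero of $v_0$ is $(\xi,\tau)=(0,\frac12)$, and it is non-degenerate. By homotopy invariance of the degree, $v_1$ vanishes at an interior point. At this point $\theta=y$, as required.
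\end{proof}

\subsection{Proof of Theorem \ref{dense}}
We may assume that $A:=\Ss\setminus F(\R^n)$ is non-empty. If $n=1$, then $F$ has a finite limit $c$ at infinity, $A=\{c\}$ and the polynomial components of $F$ are constant. In this case take $G(x):=F(x-1/x)$.

Let $n\geq2$. By \cite[2.8.8, 2.8.13]{bcr} we have $e:=\dim(A)\leq n-1$. By induction on $e$ it suffices to find a regular map $G:\R^n\to\R^m$, with $G_i$ polynomial whenever $F_i$ is, such that
\begin{equation}\label{goal}
F(\R^n)\subset G(\R^n)\subset\Ss\quad\text{and}\quad\dim(\Ss\setminus G(\R^n))<e.
\end{equation}
Here $\dim(\varnothing)=-1$. Write $F=P/Q$, where $P\in\R[x]^m$ and $Q\in\R[x]$ has no real zeros.

\smallskip\noindent\emph{Step 1. Parameters for the missing points.}
Resolve the singularities of the Zariski closure of the graph of $F$ in $\R\PP^n\times\R^m$, see \cite{h}. We obtain an irreducible non-singular real algebraic set $M$, containing $\R^n$ as a Zariski open subset, and a proper regular extension $\ol F:M\to\R^m$ of $F$. Its image is closed, so it contains $A$. By semialgebraic triviality \cite[9.3.2]{bcr} there is a semialgebraic set $A'\subset M$ that $\ol F$ maps bijectively onto $A$. It has dimension $e$.

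The set $A'$ is a finite union of sets $\{p=0,g_1>0,\ldots,g_l>0\}$. Each of these is the image of the algebraic set $\{p=0,y_1^2g_1=\cdots=y_l^2g_l=1\}$ under a projection with finite fibers. Taking irreducible components, we find irreducible real algebraic sets $V_1,\ldots,V_r$ of dimension $\leq e$ and polynomial maps $\alpha_j:V_j\to M$ such that the regular maps $\beta_j:=\ol F\circ\alpha_j$ satisfy
\begin{equation}\label{cover}
A=\beta_1(V_1)\cup\cdots\cup\beta_r(V_r).
\end{equation}
Put $W_j:=V_j\times\R^{n-1-\dim(V_j)}$, $K_j:=\R(W_j)$ and $K:=\prod_jK_j$. We regard $\beta:=(\beta_j)_j$ both as a regular map on $\bigsqcup_jW_j$ and as an element of $K^m$.

\smallskip\noindent\emph{Step 2. Laurent arcs.}
We claim: \emph{there is $\gamma_j\in K_j((t))^n$ such that $Q(\gamma_j)\neq0$ and $F(\gamma_j)\in\beta_j+tK_j[[t]]^m$.}

Let $Z$ be the Zariski closure of $\alpha_j(V_j)$ and let $\Oo\subset\R(x)$ be the local ring of $M$ along $Z$. It is a regular local ring that contains the components of $F$, and $\alpha_j$ embeds its residue field $\R(Z)$ into $K_j$. By Cohen's structure theorem its completion is $\R$-isomorphic to $\R(Z)[[z_1,\ldots,z_c]]$, compatibly with the residue maps. Choose $b\in\Oo\setminus\{0\}$ such that $x_1,\ldots,x_n,1/Q\in\Oo[1/b]$, and choose $\lambda\in\R^c$ at which the initial form of $b$ is non-zero. The substitution $z_i\mapsto\lambda_it$ gives a homomorphism $\chi:\Oo\to K_j[[t]]$ with $\chi(b)\neq0$. It extends to $\Oo[1/b]\to K_j((t))$, and $\gamma_j:=(\chi(x_1),\ldots,\chi(x_n))$ proves the claim.

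Let $\nu$ be the unit of $K[t,1/t]$ whose $j$th component is the initial term of $Q(\gamma_j)$. Take a large even integer $N$ and let $\gamma\in K[t,1/t]^n$ be the truncation of $(\gamma_j)_j$ modulo $t^N$. A change of order $\geq N$ in $\gamma_j$ produces a change of order $\geq N-N_0$ in $P(\gamma_j)$ and $Q(\gamma_j)$, where $N_0$ does not depend on $N$. Thus, for new variables $U:=(U_1,\ldots,U_n)$,
\begin{equation}\label{trunc}
Q(\gamma+t^NU)=\nu(1+tq),\qquad P(\gamma+t^NU)=\nu(\beta+tp)
\end{equation}
with $q\in K[t,U]$ and $p\in K[t,U]^m$.

\smallskip\noindent\emph{Step 3. Placing the arcs along a hypersurface.}
Apply Lemma \ref{hyp} to the set of all coefficients of $\gamma,\nu,\nu^{-1},\beta,p,q$. We obtain $B=\R[x]/(h)$ and $\rho:H\to\bigsqcup_jW_j$. Let $R$ be the $h$-adic completion of $\R[x]$. Then $h$ is not a zero divisor in $R$ and $R/h^iR=\R[x]/(h^i)$ for all $i$, so
\begin{equation}\label{inter}
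R\cap\R[x,1/h]=\R[x]\quad\text{inside }R[1/h].
\end{equation}
As $B$ is smooth, the projection $R\to B$ has a section $\iota:B\to R$ that is a homomorphism of $\R$-algebras. Extend it to $\iota:B[t,1/t]\to R[1/h]$ by $\iota(t):=h$. Approximating $\iota(\gamma)$ and $\iota(\nu^{-1})$, we find $\theta_0\in\R[x,1/h]^n$ and $\nu'\in\R[x,1/h]$ with
$$
\theta_0-\iota(\gamma)\in h^NR^n,\qquad\nu'\iota(\nu)\in1+hR.
$$
By Lemma \ref{surj} some map $\theta:=\theta_0+h^Nu$, with $u\in\R[x]^n$, satisfies $\theta(\R^n\setminus H)=\R^n$. Define $G:=F\circ\theta$. This rational map is regular on $\R^n\setminus H$ and maps this set onto $F(\R^n)$.

\smallskip\noindent\emph{Step 4. Conclusion.}
Apply $\iota$ to \eqref{trunc} and substitute $(\theta-\iota(\gamma))/h^N\in R^n$ for $U$. By \eqref{inter} we get
$$
Q^*:=\nu'Q(\theta)\in1+h\R[x],\qquad P^*:=\nu'P(\theta)\in\R[x]^m,
$$
and the class of $P^*$ in $B^m$ is $\beta$. Hence $G=P^*/Q^*$ is also regular at the points of $H$. The components of $\beta$ are quotients of elements of $\prod_j\R[W_j]\subset B$ with nowhere zero denominators, so $G|_H=\beta\circ\rho$. By \eqref{cover} we have $G(H)\subset A$. By Lemma \ref{hyp} there are algebraic sets $V_j'\subsetneq V_j$ such that $\beta_j(V_j\setminus V_j')\subset G(H)$. Thus $\Ss\setminus G(\R^n)\subset\bigcup_j\beta_j(V_j')$, and \eqref{goal} holds.

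Finally, if $F_i$ is a polynomial, then $G_i\in\R[x,1/h]$ and $Q^*G_i\in\R[x]$. As $h$ and $Q^*$ are coprime, $G_i\in\R[x]$, as required.\qed

\subsection{Proof of Corollary \ref{dim}}
Let $\Ss=F(\R^k)$ have dimension $d$, where $F$ is polynomial or regular. Choose a semialgebraic set $A\subset\R^k$ that $F$ maps bijectively onto $\Ss$. Its Zariski closure has dimension $d$. Let $V_1,\ldots,V_r$ be the irreducible components of this Zariski closure, those of their singular loci, and so on. Each point of $A$ is a non-singular point of some $V_j$, so it is adherent to every non-empty Zariski open subset of that $V_j$.

Apply Lemma \ref{hyp} with $n=d+1$ and $W_j:=V_j\times\R^{d-\dim(V_j)}$. The composition of $\rho$ with the projections $W_j\to V_j\subset\R^k$ extends to a polynomial map $\psi:\R^{d+1}\to\R^k$, and $A\subset\ol{\psi(\R^{d+1})}$. By Theorem \ref{dense} this closure is the image of a polynomial map $\psi':\R^{d+1}\to\R^k$. Then $F\circ\psi'$ has image $\Ss$, as required.\qed

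\section{Removing the poles by a homeomorphism of the plane}\label{s3}

We now prove Theorem \ref{homeo}(i). Regulous maps on $\R$ are regular, so we assume $n=2$. A regulous map on $\R^2$ has finitely many poles and becomes regular after finitely many blowings-up of points \cite[3.5, 3.11]{fhmm}. We always write it as $P/Q$, where the polynomial $Q$ vanishes only at the poles. We first solve the problem for Nash germs and then construct a global regular map.

\subsection{Auxiliary results}
Denote by $J\phi$ the Jacobian determinant of $\phi$, and by $\Nn$ the ring of Nash germs at $0\in\R^2$. This is a regular local ring, and Weierstrass preparation and division hold in it \cite[\S8.1, \S8.2]{bcr}.

\begin{lem}\label{stable}
Let $f=P/Q$ be a regulous map on $\R^2$ and let $\phi,\phi'\in\Nn^2$. Let $h\in\Nn\setminus\{0\}$ be a multiple of $(Q\circ\phi)J\phi$ with $h(0)=0$. If $f\circ\phi$ is Nash and $\phi'\equiv\phi\bmod h^3$, then $f\circ\phi'$ is Nash and $J\phi'/J\phi$ is a positive unit.
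\end{lem}
\begin{proof}
Modulo $h^2$ we have $P\circ\phi'\equiv P\circ\phi$, $Q\circ\phi'\equiv Q\circ\phi$ and $J\phi'\equiv J\phi$. Thus $(Q\circ\phi')/(Q\circ\phi)$ and $J\phi'/J\phi$ are Nash germs with value $1$ at the origin, and $Q\circ\phi$ divides $P\circ\phi'$.
\end{proof}

\begin{lem}\label{degree}
Let $U,V\subset\R^2$ be open, with $V$ connected, and let $\phi:U\to V$ be a proper smooth map of degree one. Assume that $J\phi>0$ outside a finite set on which $\phi$ is injective. Then $\phi$ is a homeomorphism.
\end{lem}
\begin{proof}
The map is closed and surjective, and all but finitely many values have exactly one preimage. If $\phi(z)=\phi(z')$ with $z\neq z'$, we may assume $J\phi(z)>0$. Then $z,z'$ have disjoint neighborhoods $W,W'$ with $\phi(W')\subset\phi(W)$. As $\phi(W')$ is infinite, this is a contradiction.
\end{proof}

The next statement is a simple case of the presentation lemmas of Lindel \cite{l} and Gabber.

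\begin{lem}\label{alg}
Let $h\in\Nn\setminus\{0\}$ vanish at $0$ and let $g_1,\ldots,g_r\in\Nn$. There is an orientation preserving system of Nash coordinates $\tau$ centered at $0$ such that each $g_i$ is congruent modulo $h$ to a germ of a regular function of $\tau$.
\end{lem}
\begin{proof}
By the Artin--Mazur theorem \cite[8.4.4]{bcr} we may identify $(\R^2,0)$ with the germ at $0$ of a non-singular irreducible algebraic surface $X\subset\R^k$ on which $h$ and the $g_i$ are polynomial functions. Let $Z\subset\C^k$ be the complex curve defined by the ring $C:=\R[X]/(h)$. The Zariski closure of the cone $\C\cdot Z$ has dimension $\leq2$ and contains the asymptotic directions of $Z$. For a generic linear map $\tau:\R^k\to\R^2$, the complexified kernel meets this closure and the tangent plane $T_0X$ only at $0$.

Hence $\tau$ is a system of coordinates at $0$, the ring $C$ is finite over $\R[\tau]$, and $0$ is the only point of $Z$ over $\tau=0$. It follows that $\Oo_{X,0}/(h)$ is a finite module over $\R[\tau]_{(\tau)}$, and its quotient by $(\tau)$ is $\R$. By Nakayama's lemma it is generated by $1$. Changing the sign of $\tau_1$ if necessary, we get the required orientation.
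\end{proof}

\subsection{The local problem}
Call a germ $\phi=(xa,yb)$, with $a,b\in\Nn$, \emph{positive} if $a$, $b$ and $J\phi$ are strictly positive on a punctured neighborhood of $0$. Then $\langle\phi(z),z\rangle>0$ for small $z\neq0$. Thus $\phi$ has local degree one, and by Lemma \ref{degree} it is a germ of homeomorphism.

\begin{prop}\label{local}
For each regulous map $f:\R^2\to\R^m$ there is a positive germ $\phi$ such that $f\circ\phi$ is Nash at $0$.
\end{prop}
\begin{proof}
We use induction on the least number $\ell$ of blowings-up needed to make $f$ regular over the origin. If $\ell=0$, take the identity. Otherwise, let $\sigma:M\to\R^2$ be the blowing-up of the origin. Parameterize its exceptional circle $E$ by the slope $\lambda=y/x\in\R\cup\{\infty\}$. Let $\Sigma\subset E$ be the finite set consisting of $0$, $\infty$ and the poles of $f\circ\sigma$ on $E$.

\smallskip\noindent\emph{Step 1. Data at the points of $\Sigma$.}
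At a point $p\in\Sigma$ of finite slope $c$ we use the chart $(x,s)$ given by $y=x(c+s)$. For $c=\infty$ the roles of the two variables are exchanged throughout. Write $f\circ\sigma=P_p/Q_p$ in this chart. By induction there is a positive germ $\phi_p=(xa_p,sb_p)$ such that $f\circ\sigma\circ\phi_p$ is Nash. We have $\sigma\circ\phi_p=(xA_p,yB_p)$, where
$$
A_p:=a_p,\qquad B_p:=a_p\,\frac{c+sb_p}{c+s}.
$$
Note that $B_p=a_pb_p$ if $c=0$, and otherwise $B_p/a_p$ is a positive unit. The germ
$$
h_p:=(x^2+s^2)\,a_pb_p\,(Q_p\circ\phi_p)\,J\phi_p
$$
has an isolated zero at $p$ and is divisible by $A_p$, $B_p$ and $a_pJ\phi_p$.

\smallskip\noindent\emph{Step 2. Interpolation.}
Let $\Aa$ be the ring of those elements of the fraction field of $\Nn$ whose pull-back by $\sigma$ is Nash at every point of $E$. It contains the regular functions on $E$, viewed as functions of $\lambda$. We claim: \emph{there are $A_0,B_0,w\in\Aa$ such that $w$ has no zeros on $E\setminus\Sigma$ and, at each $p\in\Sigma$,}
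\begin{equation}\label{cong}
(w)=(h_p^4),\qquad A_0\equiv A_p,\quad B_0\equiv B_p\mod h_p^4.
\end{equation}

Choose linear coordinates $(\xi,\eta)$ on $\R^2$ such that the chart $(\xi,r:=\eta/\xi)$ of $M$ contains $\Sigma$. Let $\Nn_1$ be the ring of Nash germs in $\xi$. By preparation, $(h_p^4)$ is generated by a monic polynomial $W_p\in\Nn_1[r]$ whose restriction to $E=\{\xi=0\}$ is an even power of $r-r(p)$. By division, each Nash germ at $p$ is congruent modulo $W_p$ to an element of $\Nn_1[r]$. The $W_p$ are pairwise comaximal, because their resultants are units. Let $2k$ be the degree of $W:=\prod_pW_p$. The Chinese remainder theorem gives $L\in\Nn_1[r]$ of degree $<2k$ with $L\equiv(1+r^2)^kA_p\bmod W_p$ for all $p$. Take $w:=W/(1+r^2)^k$ and $A_0:=L/(1+r^2)^k$, and construct $B_0$ in the same way. This proves the claim.

\smallskip\noindent\emph{Step 3. Positivity along $E$.}
The derivation $\partial:=\lambda\frac{d}{d\lambda}$ is a smooth vector field on all of $E$. If $A,B\in\Aa$, a computation in the charts shows that the Jacobian determinant of $(xA,yB)$ with respect to $(x,y)$ belongs to $\Aa$. Its restriction to $E$ is
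$$
j(A,B):=AB+A\,\partial B-B\,\partial A,
$$
which equals $A^2\frac{d}{d\lambda}(\lambda B/A)$ where $A\neq0$ and $\lambda\neq\infty$. In particular $j(A_p,B_p)=a_pJ\phi_p$ on $E$ near $p$, and $\phi_p|_E$ has positive derivative except possibly at $p$.

Choose a smooth homeomorphism $S^*$ of $E$ that agrees with $\phi_p|_E$ near each $p\in\Sigma$ and has positive derivative on $E\setminus\Sigma$. Choose a smooth function $A^*$ on $E$ that agrees with $A_p$ near each $p$ and is positive on $E\setminus\Sigma$. Then $B^*:=A^*S^*(\lambda)/\lambda$ agrees with $B_p$ near each $p$. It is positive on $E\setminus\Sigma$, because $S^*$ preserves the orientation and fixes $0$ and $\infty$. The function $j(A^*,B^*)$ is positive there too. As $h_p$ divides $w$ and $\partial w$ on $E$ near $p$, there is a constant $C$ such that
\begin{equation}\label{bound}
|w|+|\partial w|\leq C\min\{A^*,B^*,j(A^*,B^*)\}\quad\text{on }E.
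\end{equation}

By \eqref{cong} the functions $(A^*-A_0)/w$ and $(B^*-B_0)/w$ are smooth on $E$. Approximate them in the ${\mathcal C}^1$ topology by regular functions $\alpha,\beta$ on $E$, and put
$$
A:=A_0+w\alpha,\qquad B:=B_0+w\beta,\qquad\Psi:=(xA,yB).
$$
On $E$ the differences $A-A^*$ and $B-B^*$ are products of $w$ with ${\mathcal C}^1$-small functions. By \eqref{bound} we may assume that $A$, $B$ and $j(A,B)$ are positive on $E\setminus\Sigma$.

\smallskip\noindent\emph{Step 4. The map $f\circ\Psi$.}
The map $\Phi:=\sigma^{-1}\circ\Psi\circ\sigma$ is Nash at the points of $E\setminus\Sigma$, where it restricts to $\lambda\mapsto\lambda B/A$. At $p\in\Sigma$ the quotients $A/A_p$ and $B/B_p$ are Nash germs congruent to $1$ modulo $h_p^3$. Hence
$$
\Phi=(xA,(c+s)B/A-c)
$$
is Nash at $p$ and congruent to $\phi_p$ modulo $h_p^3$. By Lemma \ref{stable} the map $f\circ\sigma\circ\Phi$ is Nash at $p$, and $J\Psi=A\,J\Phi$ is positive on a punctured neighborhood of $p$. So are $A$ and $B$. As $\sigma$ is proper, we conclude that $A$, $B$ and $J\Psi$ are positive on a punctured neighborhood of $0\in\R^2$.

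The restriction $\Phi|_E$ fixes each point of $\Sigma$ and maps each of the arcs $(-\infty,0)$ and $(0,+\infty)$ into itself in a strictly increasing way. Thus $\Phi(E\setminus\Sigma)\subset E\setminus\Sigma$, and $f\circ\sigma\circ\Phi$ is Nash along all of $E$. Consequently, the components of
$$
\Theta:=(\Psi,\,f\circ\Psi-f(0))
$$
belong to $\Aa$ and vanish on $E$.

\smallskip\noindent\emph{Step 5. A radial contraction.}
This step combines the description of denominators in \cite{fmq} with the radial map of \cite[Ex.3.1(1)]{ffqu}. Write a component of $\Theta$ as $g_1/g_2$, with $g_1,g_2\in\Nn$ coprime. The ideal $(g_1,g_2)$ contains a power of the maximal ideal. At each point of $E$ the germ $g_2\circ\sigma$ divides $g_1\circ\sigma$, so it divides a power of the local equation of $E$. This means that the initial form of $g_2$ has no zeros on $\R^2\setminus\{0\}$.

Taking a common denominator, we write $\Theta=\Theta_1/\Theta_2$, where $\Theta_2\in\Nn$ has a positive definite initial form $q$, of degree $d$ say. The components of $\Theta_1$ have order $\geq d+1$, because $\Theta$ vanishes on $E$. Let $\psi(z):=q(z)z$. Then $q\circ\psi=q^{d+1}$, so $\Theta_2\circ\psi$ is $q^{d+1}$ times a unit, whereas $q^{d+1}$ divides $\Theta_1\circ\psi$. Hence $\phi:=\Psi\circ\psi$ and $f\circ\phi$ are Nash.

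We have $\phi=(xa,yb)$ with $a:=q\cdot(A\circ\psi)$ and $b:=q\cdot(B\circ\psi)$. These are Nash, because the Nash germs $xa$ and $yb$ vanish on $\{x=0\}$ and $\{y=0\}$ respectively. Finally $J\psi=(d+1)q^2$, so $\phi$ is positive by Step 4, as required.
\end{proof}

\subsection{Proof of Theorem \ref{homeo}(i)}
Let $p_1,\ldots,p_r$ be the poles of $f=P/Q$. We may assume $r\geq1$.

\smallskip\noindent\emph{Step 1. Regular representatives of the local solutions.}
Fix $i$ and translate $p_i$ to the origin. Take the germ $\varphi$ provided by Proposition \ref{local} and put $g:=(x^2+y^2)(Q\circ\varphi)J\varphi$, which has an isolated zero. By Lemma \ref{alg} there are coordinates $\tau$ and regular germs $\varphi',g'$ such that $\varphi\equiv\varphi'\circ\tau$ and $g\equiv g'\circ\tau$ modulo $g^4$. In particular, $g'\circ\tau$ is $g$ times a unit. Let $\alpha(z):=\veps z/(1+\|z\|^2)$ with $\veps>0$ small, and define
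$$
\phi_i:=\varphi\circ\tau^{-1}\circ\alpha,\qquad\theta_i:=\varphi'\circ\alpha,\qquad h_i:=g'\circ\alpha.
$$
After undoing the translation, these have the following properties:
\begin{itemize}
\item $\phi_i$ is a Nash germ at $p_i$ and a germ of homeomorphism fixing $p_i$. Moreover, $J\phi_i>0$ outside $p_i$ and $f\circ\phi_i$ is Nash.
\item $h_i$ is regular on $\R^2$, its only zero is $p_i$, and its germ there is a multiple of $(Q\circ\phi_i)J\phi_i$.
\item $\theta_i$ is regular on $\R^2$ and $\theta_i\equiv\phi_i\bmod h_i^4$ at $p_i$.
\end{itemize}
Put $h:=h_1\cdots h_r$ and $w_i:=(h/h_i)^4$. The regular map $\theta:=\sum_iw_i\theta_i/\sum_iw_i$ is congruent to $\phi_i$ modulo $h^4$ at each $p_i$.

\smallskip\noindent\emph{Step 2. A smooth model.}
Take disjoint closed discs $\Delta_i$ centered at the $p_i$. Take concentric discs $\Delta_i'$ so small that $\phi_i$ embeds a neighborhood of $\Delta_i'$ into the interior of $\Delta_i$, with $J\phi_i>0$ there outside $p_i$. We use the smooth Schoenflies theorem, the connectedness of the group of orientation preserving diffeomorphisms of the circle, and the uniqueness of collars. They allow us to extend $\phi_i|_{\Delta_i'}$ smoothly across the annulus $\Delta_i\setminus\Delta_i'$ by a diffeomorphism onto $\Delta_i\setminus\phi_i(\Delta_i')$ that is the identity near the boundary of $\Delta_i$. We obtain a smooth map $\Phi:\R^2\to\R^2$ that equals $\phi_i$ near $p_i$, is the identity outside a compact set, and satisfies $J\Phi>0$ outside the poles.

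\smallskip\noindent\emph{Step 3. Approximation.}
For an integer $k\geq1$ define
$$
\omega:=\frac{h^4(1+\|z\|^2)^k}{1+h^4(1+\|z\|^2)^k},\qquad\theta':=(1-\omega)\theta+\omega z.
$$
The map $\theta'$ is regular and congruent to $\phi_i$ modulo $h^4$ at $p_i$. Thus $u:=(\Phi-\theta')/\omega$ is smooth on $\R^2$. Near infinity $h$, $1/h$, $\theta$ and their first derivatives have polynomial growth \cite[2.6.2]{bcr}. Hence, for $k$ large, $1-\omega$, $u$ and their first derivatives are $O(\|z\|^{-3})$. In particular, $u$ extends to a ${\mathcal C}^1$ map on the sphere $\sph^2=\R^2\cup\{\infty\}$. Polynomial approximation on $\sph^2$ provides a regular map $v:\R^2\to\R^2$ such that $v-u$ and its first derivatives are as small as we wish, uniformly on $\R^2$. Consider the regular map
$$
\phi:=\theta'+\omega v=\Phi+\omega(v-u).
$$

As $J\phi_i$ divides $h$ at $p_i$ and $J\Phi=1$ near infinity, there is a constant $C$ such that $|\omega|+\|\nabla\omega\|\leq CJ\Phi$ on $\R^2$. The first derivatives of $\Phi$ are bounded, so we can choose $v$ with $J\phi\geq\frac12J\Phi$. The map $\phi$ fixes each $p_i$. It is proper of degree one, because $\phi(z)-z$ is bounded. By Lemma \ref{degree} it is a homeomorphism.

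Therefore $f\circ\phi$ is regular outside the $p_i$. By Lemma \ref{stable} it is Nash at each $p_i$. A rational function that is analytic at a point is regular there, by faithful flatness of the completion. Thus $f\circ\phi$ is regular, as required.\qed

\appendix
\section{A regulous map that no homeomorphism makes regular}\label{s4}

We prove Theorem \ref{homeo}(ii). The example adapts a known phenomenon: regular maps $\sph^1\times\sph^1\to\sph^2$ are null-homotopic (Bochnak--Kucharz, see \cite[Ch.13]{bcr}), whereas continuous rational maps into spheres are much more flexible \cite{ku}.

Let $n\geq3$ and denote the first three coordinates of $\R^n$ by $x,y,z$. Put
$$
b:=x^2+y^2-1,\qquad\rho:=(x^2+y^2)(b^2+z^2),\qquad U:=\{\rho\neq0\}.
$$
Let $c:\R\PP^1\times\R\PP^1\to\sph^2\subset\R^3$ be the inverse of the stereographic projection on $\R\times\R$, and let it send all other points to the North pole. This is a continuous rational map of degree $\pm1$. Define
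$$
\kappa:=([x:y],[b:z]):U\to\R\PP^1\times\R\PP^1,\qquad w:=c\circ\kappa:U\to\sph^2.
$$
As $w$ is rational, continuous and bounded on $U$, the map
$$
f:=(\rho,\rho w):\R^n\to\R^4,
$$
extended by zero outside $U$, is regulous. We claim: \emph{$f\circ\phi$ is not regular for any homeomorphism $\phi$ of $\R^n$.}

\begin{proof}
The torus $\{b^2+z^2=\frac14\}\subset\R^3\times\{0\}$ lies in $U$. It is parameterized by the polar angles of $(x,y)$ and $(b,z)$, so $\kappa$ restricts to a four-sheeted covering on it. Thus $w$ induces a non-zero homomorphism $H_2(U;{\mathbb Z})\to H_2(\sph^2;{\mathbb Z})$.

Suppose that $f\circ\phi=(g_0,g)$ is regular. Then $U':=\phi^{-1}(U)=\{g_0\neq0\}$ is Zariski open, and $v:=w\circ\phi=g/g_0:U'\to\sph^2$ is a regular map that is non-zero on $H_2$. Write
$$
\frac{v_1+{\tt i}v_2}{1-v_3}=\frac{1+v_3}{v_1-{\tt i}v_2}=\frac pq
$$
with $p,q\in\C[x_1,\ldots,x_n]$ coprime. At a point of $U'$ where $v_3\neq1$ the fraction $p/q$ is regular, so $q\neq0$ there by unique factorization. At a point where $v_3\neq-1$ the fraction $q/p$ is regular, so $p\neq0$ there. Hence, identifying $\sph^2$ with $\C\PP^1$, the map $v=[p:q]$ factors through $\C^2\setminus\{0\}$. As $H_2(\C^2\setminus\{0\};{\mathbb Z})=0$, this is a contradiction.
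\end{proof}

\end{document}
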